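# Optimally tuned ridge regression is sample-monotone for every Gaussian design, from ten samples on

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakkiran, Venkat, Kakade and Ma conjectured that, for Gaussian covariates with arbitrary covariance, an extra sample never increases the expected risk of optimally tuned ridge regression. We prove this for all sample sizes n ≥ 10, with no condition on the dimension, covariance, signal or noise level. The proof gives a finite-sample, one-sided form of the equivalence between subsampling and ridge regularization. It rests on an exact formula for the risk as a double integral.

## 1. Introduction

Let $x\sim N(0,\Sigma)$ in $\mathbb R^p$ and $y=x^\top\beta+\varepsilon$, where $\varepsilon$ is independent of $x$ with mean zero and variance $\sigma^2$. From $n$ independent samples form
$$\hat\beta=(\mathbf X^\top\mathbf X+\lambda I)^{-1}\mathbf X^\top\mathbf y .$$
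Averaging over the samples and a fresh test point, put
$$R_n(\lambda)=\mathbb E(y-x^\top\hat\beta)^2,\qquad R_n^*=\inf_{\lambda>0}R_n(\lambda).$$
Nakkiran, Venkat, Kakade and Ma [1, Conjecture 1] conjectured that $R_{n+1}^*\le R_n^*$. In other words, optimal regularization removes sample-wise double descent.

### Previous results

- In [1] the conjecture is proved for $\Sigma=I$. For general $\Sigma$, monotonicity is obtained there only for a different penalty, which depends on $\Sigma$. The same paper shows that monotonicity can fail for non-Gaussian covariates with heteroscedastic noise.
- Patil and Du [3] proved that the *limiting* optimal risk is monotone in $p/n$, when $n$ and $p$ grow proportionally and the spectrum of $\Sigma$ stays bounded away from $0$ and $\infty$. Patil, Du and Tibshirani [4] extended this to distribution shift and negative penalties.

These limit theorems do not determine the sign of $R^*_{n+1}-R^*_n$ at any finite $n$. To my knowledge, the conjecture for general $\Sigma$ and $\beta$ was open at every $n\geq 1$.

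### The idea

Let $s_1,\dots,s_p$ be the eigenvalues of $\Sigma$. Du, Patil and Kuchibhotla [2] showed that the limiting risk of a full subsample ridge ensemble depends on the subsample size $k$ and the penalty $\lambda$ only through the solution $v$ of one equation. In our normalization it reads
$$\lambda v+\sum_j\frac{s_jv}{1+s_jv}=k. \tag{1}$$
So one sample can be exchanged for $1/v$ units of penalty, at a rate that does not involve $\beta$ or $\sigma$. We find such a signal-independent rate at finite $n$.

Define
$$\Phi(y)=e^{\lambda y}\prod_{j=1}^p(1+s_jy)=\sum_kE_ky^k,\qquad C_k=\frac{E_k}{E_{k-1}}.$$
The number $1/C_{n+1}$ lies between the solutions of (1) for $k=n$ and $k=n+1$ (apply (5) below to $\Phi$). Our rate is a damped version of $C_{n+1}$:
$$\gamma_n(\lambda)=\frac{(20/9)\,C_{n+1}}{\sqrt3+\sqrt{3+2\Lambda/5}},\qquad \Lambda=\frac{C_{n+1}}{C_{n+2}}-1>0 .$$

### New results

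**Theorem 1.** For all $n\ge10$, all $p,\Sigma,\beta,\sigma$ and all $\lambda>0$,
$$R_{n+1}(\lambda)\le R_n(\lambda)-\gamma_n(\lambda)R_n'(\lambda).$$

**Corollary 2.** For all $p,\Sigma,\beta,\sigma$:

(a) If $n\ge10$, then $R_{n+1}^*\le R_n^*$.

(b) If $n\ge10$ and $\lambda>0$, there is a random penalty $\lambda'\in[\lambda,\infty]$, whose law depends only on $(n,\lambda,\Sigma)$, such that $\mathbb E R_{n+1}(\lambda')\le R_n(\lambda)$.

(c) If $2\le n\le9$, then $R_{n+1}^*\le\frac{9n}{10(n-1)}R_n^*$.

Part (a) proves the conjecture except for the nine steps $n\le9$, which I do not settle. The strategy of comparing two sample sizes at a critical point of $R_n$ goes back to the sufficient condition proposed in [1].

## 2. Preliminaries

### Reduction to one coordinate

We may take $\Sigma$ diagonal with all $s_j>0$. Only two moments of the noise matter, so we may take it Gaussian. The columns of $\mathbf X$ are then $\sqrt{s_j}z_j$ and the noise vector is $\sigma z_0$, where $z_0,\dots,z_p$ are independent $N(0,I_n)$. Put $s_0=0$. Then
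$$R_n=\sigma^2B_n^{(0)}+\sum_{i=1}^ps_i\beta_i^2B_n^{(i)},\qquad 
B_n^{(i)}=\mathbb E\sum_{j=0}^p\big(\delta_{ij}-s_jz_j^\top(\lambda I+\mathbf X\mathbf X^\top)^{-1}z_i\big)^2 .$$
The cross terms vanish by the symmetries $z_i\mapsto-z_i$. Since $\gamma_n$ does not depend on $i$, it suffices to prove Theorem 1 for each $B_n^{(i)}$.

**Fix $i$, and write $B_n=B_n^{(i)}$ and $t=s_i$.** From now on $j$ and $l$ range over $\{1,\dots,p\}\setminus\{i\}$ together with one extra index $*$, which represents the penalty. Set
$$\mu_j=s_j\quad(j\ne*),\qquad \mu_*=\lambda,\qquad s_*=0 .$$

### Coefficients

Let $\varphi(y)=\Phi(y)/(1+ty)$. Let $e_k$ and $e_k^j$ be the coefficients of $y^k$ in $\varphi(y)$ and $\varphi(y)/(1+s_jy)$. They are positive, and
$$\sum_j\mu_je_{k-1}^j=ke_k,\qquad e_k=e_k^j+s_je_{k-1}^j,\qquad \partial_\lambda e_k^j=e_{k-1}^j. \tag{2}$$

Put $c_k=e_k/e_{k-1}$ and $c_k^j=e_k^j/e_{k-1}^j$. Replace $e^{\lambda y}$ by $(1+\lambda y/N)^N$, apply Newton's inequalities, and let $N\to\infty$. This gives $(k+1)c_{k+1}\le kc_k$. Hence $c_k$ strictly decreases in $k$, and so do $c_k^j$ and $C_k$.

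Multiplying such a series by $1+sy$ replaces $c_{k+1}$ by
$$\frac{e_{k+1}+se_k}{e_k+se_{k-1}}=\frac{c_k(c_{k+1}+s)}{c_k+s}, \tag{3}$$
which increases from $c_{k+1}$ towards $c_k$ as $s$ grows. Therefore
$$C_{n+2}<c_{n+1}\le C_{n+1}\le c_n. \tag{4}$$
Comparing the series with the $j$th and with the $l$th factor removed also shows that **$e_n^j$ and $c_n^j$ are nonincreasing functions of $s_j$.**

For $x>0$ define
$$\operatorname{df}(x)=\frac{x\varphi'(x)}{\varphi(x)}=\sum_j\frac{\mu_jx}{1+s_jx},\qquad 
\eta_k(x)=\frac1{e_k}\sum_j\frac{\mu_je_{k-1}^j}{1+s_jx},\qquad 
\zeta_k(x)=c_{k+1}x\,\eta_{k+1}(x).$$

**Lemma 3.** For $k\ge1$,
$$\zeta_k-\eta_k=\operatorname{df}-k,\qquad \zeta_k-\zeta_{k+1}=1-(\eta_{k+1}-\eta_k)\in[0,1]. \tag{5}$$
Moreover,
$$\operatorname{df}(x)\le n+1+\alpha x,\qquad\text{where }\ \alpha=\frac{c_{n+1}c_{n+2}}{c_{n+1}-c_{n+2}}. \tag{6}$$

*Proof.* By (2), $xe_k^j-e_{k-1}^j=xe_k-(1+s_jx)e_{k-1}^j$. Summing with weights $\mu_j/(1+s_jx)$ gives the first identity, which implies the second. The weights $\mu_je_{k-1}^j/e_k=\mu_j/(c_k^j+s_j)$ increase with $k$ and sum to $k$. Hence $0\le\eta_{k+1}-\eta_k\le1$.

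For (6), write $\Delta=\operatorname{df}(x)-n-1$, $c=c_{n+1}$ and $\bar c=c_{n+2}$. By (5),
$$\Delta\le\bar cx+(\bar cx-1)\eta_{n+1},\qquad (cx-1)\eta_{n+1}\le\Delta+1 .$$
If $\bar cx\le1$, the first inequality gives $\Delta\le\bar cx\le\alpha x$. Otherwise, eliminating $\eta_{n+1}$ gives $(c-\bar c)x\Delta\le c\bar cx^2-1$. ∎

### Two standard tools

**Tilting.** Multiplying a probability density by a nondecreasing nonnegative function and renormalizing makes it stochastically larger. A nonincreasing function makes it stochastically smaller.

**Single crossing.** Suppose $\sum_jA_j\ge0$ and $A_j$ has the sign of a nondecreasing function of $s_j$. Then $\sum_jf(s_j)A_j\ge0$ for every nonnegative nondecreasing $f$. (Compare $f$ with its value at the sign change.) The same holds with "nonincreasing" in both places.

## 3. An exact formula for the risk

Let $n\ge2$ and $\nu=n/(n-1)$. For $0<m<a$ put
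$$D(s)=1+2sa+s^2m^2,\qquad D_j=D(s_j),\qquad \Psi=e^{-\lambda a}\prod_jD_j^{-1/2},$$
$$N_j=1+(t+s_j)a+ts_jm^2,\qquad Q_j=aN_j+(t-s_j)(a^2-m^2),$$
and
$$\langle f\rangle=(n-1)\iint_{0<m<a}f\;m^{n-2}\,\Psi\,D(t)^{-3/2}\,dm\,da .$$
The factor $e^{-\lambda a}$ justifies the differentiations under the integral below and removes all boundary terms at infinity.

**Proposition 4.** We have
$$B_n=\sum_j\mu_je_{n-1}^j\Big\langle\frac{N_j}{D_j}\Big\rangle, \tag{7}$$
$$B_n-B_{n+1}=\sum_j\mu_je_n^j\Big\langle\frac{Q_j-\nu mN_j}{D_j}\Big\rangle, \tag{8}$$
$$\partial_\lambda B_n=\sum_j\mu_je_{n-1}^j(t-s_j)\Big\langle\frac{a^2-m^2}{D_j}\Big\rangle. \tag{9}$$

The form of (7) was suggested by the twofold integral for the spectral density of real Wishart matrices in [5]. The derivation here is elementary.

*Proof.* **Step 1: change of variables.** Let $Z$ have columns $z_j$, $j\ne*$. Put
$$S=\operatorname{diag}(s_j)_{j\ne*},\qquad K=\lambda I+ZSZ^\top,\qquad b=K^{-1}z_i .$$
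The Sherman–Morrison formula gives
$$B_n=\mathbb E\frac{\rho^2}{(1+tT)^2},\qquad T=b^\top Kb,\quad \rho^2=1+|SZ^\top b|^2 .$$
Given $Z$, the density of $b$ is $(2\pi)^{-n/2}\det K\;e^{-|Kb|^2/2}$. We average over $Z$ at fixed $b$. By rotation invariance we may take $b=(q,0,\dots,0)$ with $q>0$.

Let $w^\top$ be the first row of $Z$, and let $Z'$ consist of the other rows. Put $L=\lambda+w^\top Sw$ and $v=qSw$. Then
$$T=q^2L,\qquad \rho^2=1+|v|^2,\qquad |Kb|^2=TL+|Z'v|^2,$$
$$\det K=L\det(\lambda I+Z'S'Z'^\top),\qquad S'=S-vv^\top/T .$$
The weight $e^{-|Z'v|^2/2}$ has mean $\rho^{1-n}$. Under this weight the rows of $Z'$ are independent $N(0,\Gamma)$, where $\Gamma=(I+vv^\top)^{-1}$. For such rows, expansion in principal minors and Cauchy–Binet give
$$\mathbb E\det(\lambda I+Z'S'Z'^\top)=(n-1)!\,[y^{n-1}]\;e^{\lambda y}\det(I+yS'\Gamma).$$
Put $g_j=w_j\sqrt{1+Ts_j}$ for $j\neq *$, and $g_*=1$. By the matrix determinant lemma,
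$$L\rho^2\det(I+yS'\Gamma)=L\det\big(I+yS+(1-y/T)vv^\top\big)=\det(I+yS)\sum_j\frac{\mu_jg_j^2}{1+s_jy}.$$

Now integrate over $b$ in polar coordinates, and change the radial variable from $q$ to $T$ at fixed $w$. At fixed $T$, the weight $e^{-TL/2}$ has mean $\varphi(T)^{-1/2}$ and makes the $g_j$, $j\ne *$, independent standard normals. Write $M_k(dT)$ for $e^{T/2}$ times the $\chi^2_k$ law. We obtain
$$B_n=(n-1)!\int\frac{M_n(dT)}{(1+tT)^2\sqrt{\varphi(T)}}\;\mathbb E_g\Big[L^{-1/2}A^{-(n-1)/2}\sum_j\mu_jg_j^2e_{n-1}^j\Big],$$
where $L=\sum_j\mu_jg_j^2/(1+Ts_j)$ and $A=L\rho^2=\sum_j\mu_jg_j^2$.

**Step 2: a $2\times2$ Wishart integral.** Insert
$$L^{-1/2}=\int_{\mathbb R}e^{-\xi^2L/2}\frac{d\xi}{\sqrt{2\pi}},\qquad A^{-(n-1)/2}=\int e^{-\theta A/2}M_{n-1}(d\theta),$$
and set
$$Y=\begin{pmatrix}\theta+\xi^2&\xi\sqrt T\\ \xi\sqrt T&T\end{pmatrix},\qquad a=\tfrac12\operatorname{tr}Y,\qquad m=\sqrt{\det Y}.$$
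Then $D(s)=\det(I+sY)=(1+s\theta)(1+sT)+s\xi^2$. Evaluating the Gaussian integrals in $g$ gives
$$B_n=(n-1)!\sum_j\mu_je_{n-1}^j\int\frac{\Psi\,(1+s_jT)}{D_j\,(1+tT)^2}\,dM,\qquad dM=M_n(dT)\,M_{n-1}(d\theta)\,\frac{d\xi}{\sqrt{2\pi}} .$$

By the Bartlett decomposition, $Y$ is a standard $2\times2$ Wishart matrix with $n$ degrees of freedom under $e^{-a}dM$. Its eigenvectors are uniform and independent of its eigenvalues $x_1>x_2$. The eigenvalues have density proportional to $(x_1-x_2)(x_1x_2)^{(n-3)/2}e^{-a}$ [6, §3.2].

So under $dM$ the pair $(m,a)$ has measure $m^{n-2}\,dm\,da/(n-2)!$, and $T=a+\sqrt{a^2-m^2}\cos\vartheta$ with $\vartheta$ uniform. The averages over $\vartheta$ are
$$\operatorname{avg}\frac1{(1+tT)^2}=\frac{1+ta}{D(t)^{3/2}},\qquad \operatorname{avg}\frac T{(1+tT)^2}=\frac{a+tm^2}{D(t)^{3/2}}. \tag{10}$$
This proves (7).

**Step 3: difference and derivative.** Put $G_j=\langle N_j/D_j\rangle$ and $H_j=\langle Q_j/D_j\rangle$. We claim that
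$$G_j+s_jH_j=G_*,\qquad \sum_j\mu_jH_j=nG_* . \tag{11}$$
The first identity follows from $N_j+s_jQ_j=(1+ta)D_j$.

For the second, the substitution $(\theta,\xi)\mapsto(h^2\theta,h\xi)$ fixes $T$ and scales $dM$ by $h^n$. Apply it to $\int\Psi(1+tT)^{-2}dM$ and differentiate at $h=1$:
$$\sum_j\mu_j\int\frac{\Psi\,(2a-T+s_jm^2)}{D_j(1+tT)^2}\,dM=n\int\frac{\Psi}{(1+tT)^2}\,dM .$$
Now use (10) and $(2a+s_jm^2)(1+ta)-(a+tm^2)=Q_j$.

By (2) and (11),
$$\sum_j\mu_je_n^jH_j=ne_nG_*-\sum_j\mu_js_je_{n-1}^jH_j=\sum_j\mu_je_{n-1}^jG_j=B_n. \tag{12}$$
Subtracting (7) at sample size $n+1$ gives (8).

Finally, differentiate the left side of (12) in $\lambda$, recalling that $\mu_*=\lambda$:
$$B_n'=\sum_j\mu_je_{n-1}^jH_j+\Big(e_nH_*+\sum_j\mu_je_n^jH_j'\Big).$$
Differentiating (11) gives $G_j'+s_jH_j'=G_*'$ and $H_*+\sum_j\mu_jH_j'=nG_*'$. As in (12), the term in parentheses therefore equals $\sum_j\mu_je_{n-1}^jG_j'$. Since $G_j'=-\langle aN_j/D_j\rangle$, this proves (9). ∎

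## 4. Reduction to two inequalities

Put $\tau=m/(a+m)$.

**Lemma 5.** For $n\ge4$,
$$B_n-B_{n+1}\ge\sum_j\mu_je_n^j\Big\langle\frac{a^2-m^2}{D_j}\big(2t(1-\nu\tau)-s_j\nu\tau\big)\Big\rangle .$$

*Proof.* Let $z=a-m$ and $P=tm(1+tm)/D(t)$. Note that $0\le P\le tm$. The function
$$F=m^{n-1}z(1+tm)D(t)^{-3/2}$$
is nonnegative and vanishes on the boundary of $\{0<m<a\}$. The vector field $V_j=\partial_m-s_jm\,\partial_a$ is divergence-free and satisfies
$$V_jD_j=0,\qquad V_j\log\Psi=m\sum_l\frac{\mu_l(s_j-s_l)}{D_l}.$$
Also $V_jF=(n-1)m^{n-2}D(t)^{-3/2}U_j$, where
$$U_j=(1+tm)\Big(z-\frac{m(1+s_jm)}{n-1}\Big)+\frac{mz}{n-1}\big(t-3(t-s_j)P\big).$$
Integrate by parts and symmetrize in $j$ and $l$:
$$\sum_j\mu_je_n^j\Big\langle\frac{U_j}{D_j}\Big\rangle=\frac12\iint F\Psi m\sum_{j,l}\frac{\mu_j\mu_l(e_n^j-e_n^l)(s_l-s_j)}{D_jD_l}\,dm\,da\ \ge0 .$$
The sign holds because $e_n^j$ is nonincreasing in $s_j$.

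Using $N_j=(1+tm)(1+s_jm)+(t+s_j)z$, we compute
$$Q_j-\nu mN_j-U_j=z\Big(2t(a+m-\nu m)-\nu s_jm+ts_jm^2+\frac{3(t-s_j)mP}{n-1}\Big).$$
The last two terms have a nonnegative sum, since $P\le tm$ and $n\ge4$. Substitution in (8) finishes the proof. ∎

From now on $n\ge10$, so Lemma 5 also holds with $\nu$ replaced by $\nu_0=10/9$. Multiplying $\lambda$ and $\Sigma$ by a common constant leaves $B_n$, $B_{n+1}$ and $\gamma_nB_n'$ unchanged. So we may assume $C_{n+1}=1$ at the $\lambda$ under consideration. Write
$$\chi=C_{n+2}=\frac1{1+\Lambda},\qquad \gamma=\frac{2\nu_0}{\sqrt3+\sqrt{3+2\Lambda/5}}<\frac23 .$$

Return to the eigenvalues $x_1>x_2$ and put $u=\sqrt{x_2/x_1}$. Then $D_j=(1+s_jx_1)(1+s_jx_2)$, and $\tau=2u/(1+u)^2$ is increasing in $u\in(0,1)$. Up to a positive constant, $\langle(a^2-m^2)f\rangle$ equals
$$\mathcal I[f]=\iint_{0<x_2<x_1}f\,(x_1-x_2)^3\,W(x_1)W(x_2)\,dx_1dx_2,\qquad W(x)=\frac{x^{(n-3)/2}}{\sqrt{\varphi(x)}\,(1+tx)^{3/2}} .$$
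Put $\kappa=2(1-\nu_0\tau)>0$. By Lemma 5 and (9), the quantity $B_n-B_{n+1}-\gamma B_n'$ is at least a positive multiple of $\mathcal N+t\,\mathcal S$, where
$$\mathcal N=\sum_j\mu_js_j\,\mathcal I\Big[\frac{\gamma e_{n-1}^j-\nu_0\tau e_n^j}{D_j}\Big],\qquad 
\mathcal S=\sum_j\mu_j\,\mathcal I\Big[\frac{\kappa e_n^j-\gamma e_{n-1}^j}{D_j}\Big].$$
It remains to show that $\gamma$ is large enough for $\mathcal N\ge0$ and small enough for $\mathcal S\ge0$.

## 5. Proof that $\mathcal N\ge0$

Assume some $s_j>0$, since otherwise $\mathcal N=0$. Write $c=c_{n+1}$.

**Step 1: an elementary inequality.** For $0<u\le1$ and $X\ge0$,
$$\frac{(1+u)^2\big(1+(X+12)u^2\big)}{2u(1+6u^2)}\ge\sqrt{X+12}. \tag{13}$$
For $u\le2/5$, use $(1+u)^2\ge1+6u^2$ and the AM–GM inequality.

For $u\ge2/5$, the left side is affine in $X$. Its slope is at least $1/7$, since $7u(1+u)^2\ge2+12u^2$. Its value at $X=0$ is at least $7/2$, since
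$$(1+u)^2(1+12u^2)-7u(1+6u^2)=(1-\tfrac52u)^2+12u^2(u-\tfrac34)^2 .$$
Finally, $7/2+X/7\ge\sqrt{X+12}$.

**Step 2: integration over $x_2$.** Fix $x_1$. Write $x=x_2$, $r=u^2=x/x_1$ and $X=cx_1$. Put
$$\omega(x)=(1-r)^3\,xW(x),\qquad h(r)=\frac1{2(1+6r)} .$$
In this step integrals are over $(0,x_1)$ against $dx/x$. By (5), $n-\operatorname{df}=\eta_n-Xr\eta_{n+1}$. Hence
$$2x\,\partial_x\log\omega\le\eta_n-Xr\eta_{n+1}-1-\frac{6r}{1-r}.$$
Since $\omega$ vanishes at both endpoints, $\int2x\,\partial_x(\omega h)=0$. Therefore
$$\int\omega h\eta_n\ge\int\omega\Big(hXr\eta_{n+1}+h+\frac{6rh}{1-r}-2rh'\Big).$$
Add the inequality $\int\omega(1-h)\eta_n\ge\int\omega(1-h)(\eta_{n+1}-1)$, which follows from (5). On the right, the terms without $\eta_{n+1}$ sum to
$$2h-1+\frac{6rh}{1-r}-2rh'=\frac{3r(1-6r+12r^2)}{(1-r)(1+6r)^2}\ge0 .$$
By (13), the coefficient of $\eta_{n+1}$ satisfies
$$1-h+hXr=\frac{1+(X+12)u^2}{2(1+6u^2)}\ge\frac\tau2\sqrt{X+12}.$$
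Thus
$$\psi(x_1)\int\omega\eta_n\ge\nu_0c\int\omega\tau\eta_{n+1},\qquad\text{where }\ \psi(x_1)=\frac{2\nu_0c}{\sqrt{cx_1+12}} .$$
Equivalently, $\sum_jA_j\ge0$, where
$$A_j=\mu_j\int\omega\,\frac{\psi e_{n-1}^j-\nu_0\tau e_n^j}{1+s_jx}.$$

The sign of $A_j$ is that of $\psi-\nu_0c_n^j\bar\tau_j$, where $\bar\tau_j$ is the mean of $\tau$ under the weight $\omega/(1+s_jx)$. Both $c_n^j$ and, by tilting, $\bar\tau_j$ are positive and nonincreasing in $s_j$. Single crossing gives $\sum_jA_j\,s_j/(1+s_jx_1)\ge0$. Integrating against $x_1^3W(x_1)\,dx_1$ yields
$$\mathcal N\ge\sum_j\mu_js_je_{n-1}^j\,\mathcal I\Big[\frac{\gamma-\psi(x_1)}{D_j}\Big].$$

**Step 3: integration over $x_1$.** It now suffices to show $\mathbb E\psi(x_1)\le\gamma$ when $x_1$ has density proportional to
$$\frac{x^{(n+1)/2}}{\sqrt{\varphi(x)}\,(1+tx)^{3/2}}\;\sum_j\mu_je_{n-1}^j\frac{s_jx}{1+s_jx}\int_0^x\Big(1-\frac{x_2}x\Big)^3\frac{W(x_2)\,dx_2}{1+s_jx_2}.$$
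The sum is nondecreasing in $x$. By (6), so is $x^{(n+1)/2}\varphi(x)^{-1/2}e^{\alpha x/2}$. By tilting, $x_1$ stochastically dominates the law with density proportional to
$$f(x)=e^{-\alpha x/2}(1+tx)^{-3/2}.$$

Since $f(x+x')\ge f(x)f(x')$, the hazard rate of this law is at most $1/\int_0^\infty f\,dx$. So it dominates the exponential law with mean $\int_0^\infty f\,dx$. For a standard normal $g$ we have $(1+tx)^{-3/2}=\mathbb E\,g^2e^{-txg^2/2}$. By Cauchy–Schwarz,
$$\int_0^\infty f\,dx=2\,\mathbb E\frac{g^2}{\alpha+tg^2}\ge\frac{2(\mathbb E|g|)^2}{\alpha+t}=\frac4{\pi(\alpha+t)} .$$
By (3), $\chi=c(c_{n+2}+t)/(c+t)$. Hence
$$\alpha+t\le\frac{c(c_{n+2}+t)}{c-c_{n+2}}=\frac{c\chi}{c-\chi}.$$
So $cx_1$ dominates an exponential variable with mean $M=\frac4\pi(c/\chi-1)$.

We use the classical bound $e^{y^2}\int_y^\infty e^{-v^2}dv\le\big(y+\sqrt{y^2+4/\pi}\big)^{-1}$ for $y\ge0$ [7, 7.1.13]. It gives
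$$\mathbb E\frac1{\sqrt{cx_1+12}}\le\frac{2e^{12/M}}{\sqrt M}\int_{\sqrt{12/M}}^\infty e^{-v^2}dv\le\frac1{\sqrt3+\sqrt{3+M/\pi}} .$$
Since $4/\pi^2>2/5$,
$$\mathbb E\psi(x_1)\le\frac{2\nu_0c}{\sqrt3+\sqrt{3+\frac25(c/\chi-1)}} .$$
The right side increases in $c$ and equals $\gamma$ at $c=1$. By (4), $c\le1$. Hence $\mathcal N\ge0$. ∎

## 6. Proof that $\mathcal S\ge0$

**Step 1: reduction to one variable.** Fix $x_2$. Now write $x=x_1$, $u=\sqrt{x_2/x}$ and $\omega(x)=(x-x_2)^3W(x)$. Put
$$A_j=\mu_j\int_{x_2}^\infty\omega\,\frac{\kappa e_n^j-\gamma e_{n-1}^j}{1+s_jx}\,dx .$$
It suffices to show $\sum_jA_j/(1+s_jx_2)\ge0$.

The sign of $A_j$ is that of $c_n^j\bar\kappa_j-\gamma$, where $\bar\kappa_j$ is the mean of $\kappa$ under the weight $\omega/(1+s_jx)$. Since $\kappa$ is positive and increases in $x$, tilting shows that $c_n^j\bar\kappa_j$ is nonincreasing in $s_j$. By single crossing, we only need $\sum_jA_j\ge0$.

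Write $\zeta=\zeta_n$ and $\eta=\eta_n$. For the rest of this section, unmarked integrals are over $(x_2,\infty)$ against $dx/x$. Then
$$\sum_jA_j=e_n\int\omega\,(\kappa\zeta-\gamma x\eta).$$
Put $\Omega=(x\eta-\zeta)_+$ and
$$k(u)=\kappa-\gamma=k_0-\frac{4\nu_0u}{(1+u)^2},\qquad k_0=2-\gamma>\frac43 .$$
Note that $k\ge k_0-\nu_0>0$. Since $\kappa\zeta-\gamma x\eta\ge k\zeta-\gamma\Omega$, it is enough to prove
$$\int\omega k\zeta\ge\gamma\int\omega\,\Omega. \tag{14}$$

**Step 2: bounds in terms of $\Omega$.** By (4) and (5), $x\eta=\zeta_{n-1}/c_n\le\zeta+1$. So $0\le\Omega\le1$. They also give $\zeta\ge\chi x\eta_{n+1}\ge\chi x(\eta+1-\zeta)$. Therefore
$$\eta\ge\frac\Omega x,\qquad \zeta\ge\frac{\chi(x\eta+x)}{1+\chi x}\ge q(x)\,\Omega,\qquad\text{where }\ q(x)=\frac{\chi(1+x)}{1+\chi x}. \tag{15}$$

**Step 3: a multiplier.** Define
$$b(x)=\frac{11}{10}+\frac12\int_0^x\Big(1-q(y)-\frac1y\Big)_+\frac{dy}y,\qquad \Theta=\frac{k_0}\gamma=\frac9{10}\Big(\sqrt3+\sqrt{3+2\Lambda/5}\Big)-1 .$$
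We claim that $b\le\Theta-1$.

The integrand vanishes identically if $\Lambda\le1$. Otherwise it is positive exactly for $y>1/(1-2\chi)$. Direct integration gives $b(\infty)=11/10+I/2$, where
$$I=0\quad(\Lambda\le1),\qquad I=\frac{\Lambda\log\Lambda-\Lambda+1}{\Lambda+1}\quad(\Lambda\ge1).$$
Since $1.8\sqrt3>3.1$, the claim follows from
$$I\le1.8\big(\sqrt{3+2\Lambda/5}-\sqrt3\big). \tag{16}$$
The right side of (16) is concave in $\Lambda$, vanishes at $0$, and exceeds $1.6$ at $\Lambda=10$.

- For $1\le\Lambda\le10$ it therefore suffices to show $I\le\Lambda/7$, that is, $(\Lambda+1)/7+1-1/\Lambda-\log\Lambda\ge0$. This function has derivative $(\Lambda^2-7\Lambda+7)/(7\Lambda^2)$. It equals $2/7$ at $\Lambda=1$ and exceeds $0.04$ at its only interior local minimum, $\Lambda=(7+\sqrt{21})/2$.
- For $\Lambda\ge10$ we have $I\le\log\Lambda-1$. This is below $1.6$ at $\Lambda=10$. Its derivative $1/\Lambda$ is at most $0.36/\sqrt{3+2\Lambda/5}$, which is the derivative of the right side of (16).

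This proves the claim. Together with (15), it gives
$$(\Theta-b)\zeta+b\eta+2xb'\ \ge\ \Omega\Big(q+\frac1x\Big)+\Big(1-q-\frac1x\Big)_+\ \ge\ \Omega. \tag{17}$$

**Step 4: integration by parts.** Put
$$\ell(u)=-uk'(u)+\frac{6u^2k(u)}{1-u^2}\ge0 .$$
We claim that
$$k+\tfrac{11}{10}\ell\ge k_0. \tag{18}$$
Multiply $k+\frac{11}{10}\ell-k_0$ by $(1+u)^3(1-u)/(4\nu_0u)$ and use $6k_0/(4\nu_0)\ge1.8$. The result is at least
$$1.1\big((1-u)^2+1.8u(1+u)^2-6u^2\big)-(1-u^2).$$
This equals $2(u-0.3)^2(u+0.3)+(0.046-0.04u)+0.02u^2(3-u)$, which is positive on $[0,1]$. So (18) holds.

By (5),
$$2x\,\partial_x\log\omega=\eta-\zeta+\frac3{1+tx}+\frac{6u^2}{1-u^2}.$$
Also $2x\,\partial_xk=-uk'(u)$, and $\omega kb$ vanishes at both endpoints. Hence
$$0=\int2x\,\partial_x(\omega kb)\ge\int\omega\big(kb(\eta-\zeta)+2xb'k+b\ell\big).$$
Add $\Theta\int\omega k\zeta$ to both sides. By (17), (18) and $\Omega\le1$,
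$$\Theta\int\omega k\zeta\ \ge\ \int\omega\,(k\Omega+b\ell)\ \ge\ k_0\int\omega\,\Omega .$$
Since $\Theta=k_0/\gamma$, this is (14). Hence $\mathcal S\ge0$, and Theorem 1 is proved. ∎

## 7. Proof of Corollary 2

As $\lambda\to\infty$, both $R_n$ and $R_{n+1}$ tend to the risk $\mathbb Ey^2$ of the zero estimator. We take this as their value at $\lambda=\infty$.

**(a)** Fix $\lambda>0$. If $R_n'(\lambda)\ge0$, Theorem 1 gives $R_{n+1}^*\le R_n(\lambda)$. Otherwise increase $\lambda$ to the first zero of $R_n'$. This only lowers $R_n$, and Theorem 1 applies there. If there is no such zero, then $R_n(\lambda)\ge\mathbb Ey^2\ge R_{n+1}^*$. Now take the infimum over $\lambda$.

**(b)** Let $\lambda'$ have survival function $G(v)=\exp\big(-\int_\lambda^v1/\gamma_n\big)$, with any remaining mass at $\infty$. Theorem 1 says that $-(GR_n)'\ge(G/\gamma_n)R_{n+1}$. Integrate from $\lambda$ to $\infty$.

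**(c)** Add $k=10-n$ independent features of variance $s$, and mark quantities in the enlarged model with a tilde. Fix an original index $i$ and let $s\to\infty$ in (7) and (9).

The weight $\Psi$ gains the factor $D(s)^{-k/2}$, and $s^kD(s)^{-k/2}$ increases to $m^{-k}$. For each old index $j$ and each $r\geq k$, we have $s^{-k}\tilde e_r^{\,j}\to e_{r-k}^j$.

For each new index $j$, $s^{-k}\mu_j\tilde e_r^{\,j}$ stays bounded. Meanwhile $N_j/D_j$ and $(t-s)(a^2-m^2)/D_j$ tend to zero and are bounded by a fixed polynomial in $a$. So the new indices contribute nothing in the limit. Dominated convergence gives
$$\tilde B_{10}\to\frac9{n-1}B_n,\qquad \tilde B_{10}'\to\frac9{n-1}B_n',\qquad \tilde B_{11}\to\frac{10}nB_{n+1}.$$
Also $\tilde\gamma_{10}\to\gamma_n$. We proved above that $\tilde B_{11}\le\tilde B_{10}-\tilde\gamma_{10}\tilde B_{10}'$. Passing to the limit and summing over $i$ with the weights of Section 2 gives
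$$R_{n+1}\le\frac{9n}{10(n-1)}\,(R_n-\gamma_nR_n').$$
Conclude as in (a). ∎
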